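\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\ra}{\rightarrow}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\CC{\mathbb C}\def\KK{\mathbb K}\def\ZZ{\mathbb Z}
\def\fT{\mathfrak T}
\def\cxE{\mathcal E^\cdot}\def\cxF{\mathcal F^\cdot}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}
\def\bP{\bar P}\def\bw{\bar w}\def\be{\bar\eta}\def\ue{\underline\eta}
\def\Pred{P^{\mathrm{red}}}

\title{A short proof that cohomology types of complexes give instability strata}
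\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoskins showed that, for stability parameters which detect cohomology, the complexes of sheaves of a fixed Harder--Narasimhan type form a union of connected components of an instability stratum in Schmitt's parameter space. We give a short proof, using linear algebra over the function field and the standard boundedness theorems for sheaves. The proof shows that these complexes fill the whole stratum. It also replaces an unspecified rescaling of the parameters by an inequality which is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Fix a polarised smooth projective variety $(X,\cO_X(1))$ over $\CC$. Schmitt \cite{schmitt} constructs moduli of semistable complexes on $X$ by geometric invariant theory (GIT), from the action of a reductive group $G$ on a parameter scheme $\fT$ which depends on a large integer $n$. The unstable points of $\fT$ can be sorted either by Harder--Narasimhan type or by GIT instability. Hoskins \cite{hoskins} found stability parameters for which the Harder--Narasimhan type $\tau$ of a complex records the types of its cohomology sheaves. Her main result, \cite[Theorem 4.16]{hoskins}, says that for large $n$ the locus $R_\tau$ of complexes of type $\tau$ is a union of connected components of an explicit GIT stratum. The purpose of this paper is to give a simpler proof.

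We recall how the strata are defined \cite{hesselink,kirwan}. Let $G$ act on a projective scheme $B$ with an ample linearisation and Hilbert--Mumford function $\mu$. Fix an invariant inner product on rational one-parameter subgroups (1-PSs), which we write additively. For a rational 1-PS $\beta$, let $p_\beta(y)$ be the limit of $y\in B$ under $\beta$ as $t\to0$. Then $Y_\beta^{ss}$ is the set of $y$ such that
\begin{equation}\label{strata}
\mu(p_\beta(y),\lambda)+\langle\beta,\lambda\rangle\geq0\ \text{ for all $\lambda$ commuting with $\beta$, with equality for $\lambda=\beta$.}
\end{equation}
The equality says that $\beta$ acts over $p_\beta(y)$ with weight $\|\beta\|^2$. By the Hilbert--Mumford criterion, the inequality says that $p_\beta(y)$ is semistable for $\Stab\beta$ when the linearisation is twisted by $-\beta$. The sets $S_\beta=GY_\beta^{ss}$, for $\beta$ in a positive Weyl chamber, are locally closed and partition $B$. One calls $\beta$ an index if $S_\beta$ is nonempty.

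For sheaves, these strata were compared with Harder--Narasimhan strata by Hoskins and Kirwan \cite{hk}, and G\'omez, Sols and Zamora \cite{gsz} identified the Kempf filtration with the Harder--Narasimhan filtration. Hoskins later treated quiver representations \cite{hoskinsaffine} and the stack of all coherent sheaves \cite{hoskinsstack}. For the theorem on complexes, the only proof we know is the original one. It decomposes the fixed locus of $\beta$ in a completion of $\fT$ and replaces $\Stab\beta$ by a smaller group. It then uses the GIT characterisations of semistable sheaves and of semistable complexes, together with Schmitt's theorem \cite[Theorem 1.7.1]{schmitt} that only filtrations by subcomplexes matter once the parameters have been rescaled.

We need none of these steps. We compute the left hand side of (\ref{strata}) at the generic point of $X$, for every point of $\fT$ and every $\lambda$. Evaluating the formula on projections gives necessary conditions for a point to lie in $Y_\beta^{ss}$. They are sufficient because the determinant of an invertible matrix has a nonzero term, and this remark takes the place of Schmitt's theorem. One boundedness lemma, about sheaves alone, then turns the conditions into the definition of a Harder--Narasimhan filtration. The result is Theorem \ref{main}: for $n$ large in terms of $\tau$,
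\[ R_\tau=S_\beta\cap\fT, \]
so no discussion of connected components is required. We also find exactly how much rescaling is needed.

Several ingredients are borrowed. The stability parameters, the index $\beta$ and Theorem \ref{HN} with its proof are due to Hoskins \cite{hoskins}. Lemma \ref{weight} is the weight calculation of Gieseker \cite{gieseker} and Schmitt \cite{schmitt}. Testing a two-term complex against its kernel and image is a device from the theory of holomorphic triples; compare Lemma \ref{cone} with \cite[Proposition 8.1]{bgg}. Lemma \ref{bounded} adapts Le Potier's argument \cite[Theorem 4.4.1]{hl} to filtered sheaves, and similar estimates appear in \cite{gsz}. We include proofs of all of these.

In $\S$\ref{sec param} we set up the parameter space and compute its Hilbert--Mumford function. The Harder--Narasimhan types in question are described in $\S$\ref{sec stab}, and the comparison with the GIT strata occupies $\S$\ref{sec strat}.

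\subsection*{Notation and conventions}
Sheaves are coherent and points of parameter schemes are closed. Complexes are bounded and have torsion free terms. A nonzero torsion free sheaf $\cA$ has Hilbert polynomial $P(\cA)$, and we put $\bP(\cA)=P(\cA)/\rk\cA$. Polynomials are ordered by their values at large arguments, and semistability of sheaves is that of Gieseker. We write $e=\dim X$ and $\KK=\CC(X)$.

\section{Schmitt's parameter space}\label{sec param}

\subsection{Semistability}
Fix strictly increasing rational numbers $\ue=(\eta_i)_{i\in\ZZ}$, a positive rational polynomial $\delta$ of degree $\max(e-1,0)$, and a rational number $\epsilon>0$. For a nonzero complex $\cxE$ put
\[ \Pred(\cxE)=\frac{\sum_i\big(P(\cE^i)-\delta\,\eta_i\rk\cE^i/\epsilon\big)}{\sum_i\rk\cE^i}. \]
The complex is semistable if no nonzero subcomplex has larger $\Pred$; this is $(\underline1,\delta\ue/\epsilon)$-semistability in the notation of \cite{hoskins}. The Harder--Narasimhan filtration is the unique filtration by subcomplexes whose factors are semistable with strictly decreasing $\Pred$. Its type is the list of Hilbert polynomials of the terms of these factors. These notions are unchanged if we add a constant to all the $\eta_i$, or replace $(\delta,\ue)$ by $(K\delta,\ue/K)$ with $K>0$.

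\subsection{The group action and its linearisation}
Fix Hilbert polynomials $P^i$ of ranks $r^i$, almost all zero, with sums $P\neq0$ and $r$. We ignore the degrees in which $P^i=0$, and normalise $\ue$ so that $\sum\eta_ir^i=0$. For large $n$, let $V=\bigoplus V^i$ be a graded vector space with $\dim V^i=P^i(n)$. A point $z$ of $\fT=\fT(n)$ is a complex $(\cxE,d)$ with $P(\cE^i)=P^i$, together with quotient maps $V^i\otimes\cO_X(-n)\ra\cE^i$ which identify $V^i$ with $H^0(\cE^i(n))$. The orbits of
\[ G=\SL(V)\cap\prod\GL(V^i) \]
are the isomorphism classes of such complexes. Let $\fT^{tf}\subset\fT$ be the locus where all cohomology sheaves are torsion free.

Put $\cE=\bigoplus\cE^i$. The point $z$ determines the maps $\wedge^{r^i}V^i\ra H^0(\det(\cE^i(n)))$, and also the pair of maps $V^{\otimes r}\ra H^0(\det(\cE(n)))$ which send $v_1\otimes\dots\otimes v_r$ to
\begin{equation}\label{decoration}
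v_1\wedge v_2\wedge\dots\wedge v_r\qquad\text{and}\qquad dv_1\wedge v_2\wedge\dots\wedge v_r.
\end{equation}
Up to scalars, these are points of projective bundles $B_i$ and $B'$, whose bases parametrise the determinants and carry the trivial action. This defines Schmitt's equivariant morphism $\fT\ra B=B'\times\prod B_i$. The rational linearisation is
\[ \cL=\cO_{B'}(1)\otimes\bigotimes_i\cO_{B_i}(w_i-1),\qquad w_i=\frac{P(n)}{r\delta(n)}+\frac{\eta_i}{\epsilon}, \]
with the natural action on each factor. This agrees with \cite[$\S$2.4]{hoskins}. There the action on $\cO_{B_i}(1)$ is normalised to be trivial on scalars, and the product is twisted by a character $\prod\det g_i^{c_i}$. Since $c_i+(w_i-1)r^i/P^i(n)$ is independent of $i$, on $G$ the twist just undoes the normalisation.

As in \cite[$\S$2.7]{hoskins}, the weights of a point of $\fT$ are those of its image in $B$. We write $Y_\beta^{ss}\cap\fT$ and $S_\beta\cap\fT$ for the preimages of the corresponding subsets of $B$. The theorem of \cite{hoskins} is phrased using a projective completion of $\fT^{tf}$, but we shall not need to examine its boundary.

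\subsection{The Hilbert--Mumford function}
By a 1-PS we now mean a grading-preserving endomorphism $\lambda$ of $V$ which is diagonalisable with rational eigenvalues, called its weights. The inner product is $\langle\lambda,\lambda'\rangle=\tr(\lambda\lambda')$. The rational 1-PSs of $G$ are those of trace zero. We extend $\mu$ to all $\lambda$ by making it invariant under the addition of scalars. As $\tr\beta=0$, condition (\ref{strata}) may then be tested on $\lambda$ of any trace.

Consider a $\CC$-linear map $U\ra M$ from a finite dimensional complex vector space to a $\KK$-vector space spanned by its image. For $U'\subset U$, let $\rk U'$ be the dimension of the $\KK$-span of the image of $U'$. If $\lambda$ acts on $U$, let $U_{\geq t}$ be the sum of the eigenspaces of weight at least $t$, and let $M_{\geq t}$ be its span in $M$. Working down from the highest weight, choose eigenvectors $v_a$ of weights $\lambda_a$ so that, for every $t$, those with $\lambda_a\geq t$ give a basis of $M_{\geq t}$. We call this a \emph{$\lambda$-basis}, and choose it homogeneous if the spaces are graded. When $M$ has an endomorphism $d$, write $a\ra b$ if $a=b$ or if $v_b$ occurs in the expansion of $dv_a$. Put
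\[ m(M,\lambda)=\sum_a\lambda_a,\qquad \nu(M,\lambda)=\max_{a\ra b}\,(\lambda_a-\lambda_b). \]
Both numbers depend only on the filtration of $M$. In particular, $\nu(M,\lambda)$ is the least $c\geq0$ such that $dM_{\geq t}\subset M_{\geq t-c}$ for all $t$.

For $z\in\fT$ let $L=\bigoplus L^i$ be the generic fibre of $\cxE(n)$. It is a complex of $\KK$-vector spaces, spanned by $V\subset L$, and $dV\subset V$.

\begin{lemma}\label{weight}
For $z\in\fT$ and any 1-PS $\lambda$,
\[ \mu(z,\lambda)=\sum_iw_i\,m(L^i,\lambda)+\nu(L,\lambda)-\frac{\tr\lambda}{\delta(n)}. \]
\end{lemma}
\begin{proof}
Both sides are invariant under adding scalars, because $\sum w_ir^i=P(n)/\delta(n)$. So let $\tr\lambda=0$. In each factor of $B$, the value of $\mu$ for $\cO(1)$ is the largest total weight of a tuple of eigenvectors on which one of the defining maps is nonzero. Nonvanishing can be checked at the generic point, where the maps are $\KK$-multilinear. Every eigenvector is a $\KK$-combination of members of a $\lambda$-basis of at least the same weight, so it suffices to consider tuples from that basis.

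Thus $B_i$ gives $m(L^i,\lambda)$, and the first map in (\ref{decoration}) gives $m(L,\lambda)=\sum m(L^i,\lambda)$. The second map is nonzero exactly on the tuples which consist of some $v_a$ followed by all basis vectors except some $v_b$ occurring in $dv_a$. Such a tuple has weight $m(L,\lambda)+\lambda_a-\lambda_b$. Hence $B'$ gives $m(L,\lambda)+\nu(L,\lambda)$. Now add these with the coefficients in $\cL$.
\end{proof}

For $M\neq0$, we call $U\ra M$ \emph{balanced} if $\dim U'/\dim U\leq\rk U'/\dim M$ for all subspaces $U'\subset U$. In that case, if $\lambda$ has weights $t_1>\dots>t_l$ on $U$, summation by parts gives
\begin{equation}\label{parts}
\frac{m(M,\lambda)}{\dim M}-\frac{\tr(\lambda|U)}{\dim U}=\sum_{j<l}(t_j-t_{j+1})\left(\frac{\rk U_{\geq t_j}}{\dim M}-\frac{\dim U_{\geq t_j}}{\dim U}\right)\geq0.
\end{equation}
A space of sections of a torsion free sheaf is balanced if it spans the generic fibre and its map to that fibre is balanced.

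\section{Harder--Narasimhan types and cohomology}\label{sec stab}

A complex with one term is semistable exactly when that sheaf is. The next lemma treats the other factors we shall meet. It holds for every $\epsilon$, so \cite[Assumption 4.1]{hoskins} is automatic.

\begin{lemma}\label{cone}
A complex $d:\cA\ra\cA'$ in degrees $i,i+1$ with $P(\cA)=P(\cA')\neq0$ is semistable if and only if $d$ is an isomorphism and $\cA$ is semistable.
\end{lemma}
\begin{proof}
Put $\alpha=\delta(\eta_{i+1}-\eta_i)/2\epsilon>0$. The condition on a subcomplex $\cN\ra\cN'$ reads
\[ P(\cN)+P(\cN')-(\rk\cN+\rk\cN')\bP(\cA)\leq\alpha(\rk\cN'-\rk\cN). \]
If $d$ is an isomorphism of semistable sheaves, the left side is at most $0$ and the right side is at least $0$. Conversely, adding the conditions for $\ker d\ra0$ and $\cA\ra\im d$ gives $0\leq-2\alpha\rk\ker d$. So $d$ is injective, and it is an isomorphism because $P(\cA)=P(\cA')$. The subcomplexes $\cN\ra d\cN$ then show that $\cA$ is semistable.
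\end{proof}

From now on we fix a nonzero complex $\cxF$ with torsion free cohomology sheaves, and take $P^i=P(\cF^i)$. Filter it by the subcomplexes
\begin{equation}\label{trunc}
\cdots\subset(\cdots\ra\cF^{i-1}\ra\ker d^i\ra0)\subset(\cdots\ra\cF^{i}\ra\im d^i\ra0)\subset\cdots.
\end{equation}
The factors are alternately $\cH^i(\cxF)$, placed in degree $i$, and the isomorphism $\cF^i/\ker d^i\ra\im d^i$. Discard the zero factors, and refine the others by the Harder--Narasimhan filtrations of the sheaves $\cH^i(\cxF)$ and $\im d^i$. Number the resulting factors $k=1,\dots,s$.

The $k$th factor occupies a set of degrees $D_k$ of the form $\{i\}$ or $\{i,i+1\}$. Its nonzero terms are isomorphic semistable sheaves, say of Hilbert polynomial $P_k$ and rank $r_k$. Put $\bP_k=P_k/r_k$, and let $\be_k$ be the mean of the $\eta_i$ for $i\in D_k$. If $D_k=D_{k+1}$ then $\bP_k>\bP_{k+1}$, and otherwise $\be_k<\be_{k+1}$. We say that $\epsilon$ is \emph{small} if
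\begin{equation}\label{small}
\lim_{x\to\infty}\frac{\bP_{k+1}(x)-\bP_k(x)}{\delta(x)}<\frac{\be_{k+1}-\be_k}{\epsilon}\qquad\text{whenever }D_k\neq D_{k+1}.
\end{equation}
The limits are finite, since all the $\bP_k$ have the same leading term. So (\ref{small}) holds for all $\epsilon$ below some $\epsilon_0>0$. It is the condition imposed in the proof of \cite[Theorem 3.9]{hoskins}.

\begin{thm}\label{HN}
For small $\epsilon$, this refinement of \textup{(\ref{trunc})} is the Harder--Narasimhan filtration of $\cxF$.
\end{thm}
\begin{proof}
The factors are semistable by Lemma \ref{cone}. Their reduced polynomials are $\bP_k-\delta\be_k/\epsilon$, and these decrease strictly by (\ref{small}).
\end{proof}

We fix a small $\epsilon$ and write $\tau=(D_k,P_k)_{1\leq k\leq s}$ for the type of $\cxF$.

\begin{lemma}\label{cohomology}
If $\cxE$ has type $\tau$, then $\cH^i(\cxE)$ is torsion free and has the same Harder--Narasimhan type as $\cH^i(\cxF)$.
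\end{lemma}
\begin{proof}
Let $\cxE_{(k)}$ be the Harder--Narasimhan filtration. Let $a$ and $b$ be the numbers of indices $k$ with $\be_k<\eta_i$ and $\be_k\leq\eta_i$ respectively. The two-term factors are acyclic by Lemma \ref{cone}. So $\cxE_{(a)}$ has cohomology only in degrees below $i$, and $\cxE/\cxE_{(b)}$ only in degrees above $i$. The long exact sequences give $\cH^i(\cxE)\cong\cE^i_{(b)}/\cE^i_{(a)}$, which is filtered by the semistable factors with $D_k=\{i\}$.
\end{proof}

\section{The stratum of a cohomology type}\label{sec strat}

Throughout this section, ``large $n$'' depends only on $(X,\cO_X(1))$, the stability parameters and $\tau$.

\subsection{Boundedness}
For $e>0$, define the slope $\hat\mu$ of a torsion free sheaf by $\bP(\cA)=h\,(x^e+e\hat\mu(\cA)x^{e-1}+\cdots)$, where $h>0$ does not depend on $\cA$. Let $\hat\mu_{\min}(\cA)$ be the least slope of a nonzero torsion free quotient, which is the slope of the last Harder--Narasimhan factor. We use three standard facts.
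\begin{enumerate}
\item[(B1)] There is $C\geq0$ such that $h^0(\cA(n))\leq h\rk\cA\cdot\max(0,n+\hat\mu(\cA)+C)^e$ for all $n$ and all semistable $\cA$ of rank at most $r$. This is the Le Potier--Simpson estimate (\cite[Corollary 1.7]{simpson}, \cite[$\S$3.3]{hl}), applied to $\cA(n)$ and a very ample power of $\cO_X(1)$.
\item[(B2)] Torsion free sheaves with a fixed Hilbert polynomial and with $\hat\mu_{\min}$ bounded below (equivalently, with maximal slope bounded above) form a bounded family \cite[Theorem 3.3.7]{hl}.
\item[(B3)] In a bounded family of torsion free sheaves, the saturated subsheaves with slope bounded below form a bounded family. This is Grothendieck's lemma \cite[Lemma 1.7.9]{hl}.
\end{enumerate}

\begin{lemma}\label{bounded}
The following hold for large $n$.
\begin{enumerate}
\item[i)] If $\cA$ is semistable with Hilbert polynomial $P_k$, then $\cA(n)$ is globally generated with no higher cohomology, and $H^0(\cA(n))$ is balanced.
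\item[ii)] Let $\cA$ have Hilbert polynomial $P^i$ and a filtration with torsion free factors $\cA_k$ of rank $r_k$, indexed by the $k$ with $i\in D_k$. If each $H^0(\cA_k(n))$ contains a balanced subspace $U_k$ of dimension $P_k(n)$, then each $\cA_k$ is semistable with Hilbert polynomial $P_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is trivial if $e=0$, so let $e>0$. Choose $c$ so that $c+C$ is less than the slope determined by each $P_k$. For large $n$, (B1) shows that a semistable sheaf $\cQ$ of rank at most $r$ satisfies
\begin{equation}\label{slope}
h^0(\cQ(n))\geq\bP_k(n)\rk\cQ\ \text{ for some }k\quad\Longrightarrow\quad\hat\mu(\cQ)\geq c.
\end{equation}
Consider the torsion free sheaves with $\hat\mu_{\min}\geq c$ whose Hilbert polynomial is one of the $P_k$ or $P^i$. Let $\cS$ consist of $0$ and all their saturated subsheaves of slope at least $c$. This family is independent of $n$, and is bounded by (B2) and (B3). So for large $n$ its members, twisted by $n$, are globally generated and have no higher cohomology. They also have only finitely many Hilbert polynomials. Hence for large $n$, if $\cQ\neq0$ is a torsion free quotient of one member of $\cS$ by another, then for all $k$
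\begin{equation}\label{sign}
h^0(\cQ(n))-\bP_k(n)\rk\cQ\quad\text{has the same sign as the polynomial}\quad\bP(\cQ)-\bP_k.
\end{equation}

i) We have $\cA\in\cS$. If $H^0(\cA(n))$ is not balanced, there is a saturated $\cN\subset\cA$ with $h^0(\cN(n))>\bP_k(n)\rk\cN$. Take one of least rank, and let $\cQ$ be its last Harder--Narasimhan factor. Minimality gives $h^0(\cQ(n))>\bP_k(n)\rk\cQ$. By (\ref{slope}) we have $\hat\mu(\cN)\geq\hat\mu(\cQ)\geq c$, so $\cN\in\cS$. Then (\ref{sign}) gives $\bP(\cN)>\bP_k$, contrary to semistability.

ii) Let $\cQ_k$ be the last Harder--Narasimhan factor of $\cA_k$. The kernel of $U_k\ra H^0(\cQ_k(n))$ has rank at most $r_k-\rk\cQ_k$, and so dimension at most $\bP_k(n)(r_k-\rk\cQ_k)$. Thus $h^0(\cQ_k(n))\geq\bP_k(n)\rk\cQ_k$, and $\hat\mu(\cQ_k)\geq c$ by (\ref{slope}). Refine the filtration of $\cA$ by the Harder--Narasimhan filtrations of the $\cA_k$. All factors are now semistable of slope at least $c$, so $\hat\mu_{\min}(\cA)\geq c$ and every term of the filtration is in $\cS$. By (\ref{sign}),
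\[ \bP(\cA_k)\geq\bP(\cQ_k)\geq\bP_k. \]
But $\sum r_k\bP(\cA_k)=P^i=\sum r_k\bP_k$, so equality holds throughout. Hence $\cA_k=\cQ_k$ and $P(\cA_k)=P_k$.
\end{proof}

\subsection{The index}
Choose a graded decomposition $V=V_1\oplus\dots\oplus V_s$ in which $V_k^i$ has dimension $P_k(n)$ for $i\in D_k$ and is zero otherwise. Put $V_{(k)}=V_1\oplus\dots\oplus V_k$, and let $\bw_k$ be the mean of the $w_i$ for $i\in D_k$. The 1-PS $\beta=\beta(\tau,n)$ of \cite[Definition 4.5]{hoskins} acts on $V_k$ with weight
\[ \beta_k=\frac1{\delta(n)}-\frac{\bw_k}{\bP_k(n)}. \]
Its trace is $P(n)/\delta(n)-\sum w_ir^i=0$. The inequality $\beta_k>\beta_{k+1}$ is equivalent to
\[ \frac{\bw_k}{\bP_k(n)}\big(\bP_{k+1}(n)-\bP_k(n)\big)<\frac{\be_{k+1}-\be_k}{\epsilon}. \]
If $D_k=D_{k+1}$, the left side is eventually negative and the right side is zero. Otherwise the left side tends to the limit in (\ref{small}). So we may take $n$ large enough that $\beta_1>\dots>\beta_s$.

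Put $\kappa_k=(\eta_{i+1}-\eta_i)/2\epsilon$ if $D_k=\{i,i+1\}$, so that $w_i=\bw_k-\kappa_k$ and $w_{i+1}=\bw_k+\kappa_k$. Put $\kappa_k=0$ if $D_k=\{i\}$. Define
\begin{equation}\label{kappa}
\kappa=\sum_k\kappa_kr_k=\frac1{2\epsilon}\sum_i(\eta_{i+1}-\eta_i)\rk\im(d^i:\cF^i\ra\cF^{i+1}).
\end{equation}
In \cite{hoskins}, the pair $(\delta,\ue)$ is replaced by $(K\delta,\ue/K)$ for a sufficiently large integer $K$. This preserves (\ref{small}) and divides $\kappa$ by $K$. All we need from this rescaling is that $\kappa\leq1$.

\subsection{Describing $Y_\beta^{ss}$}
Let $z$ be any point of $\fT$. Let $L_{(k)}\subset L$ be the $\KK$-span of $V_{(k)}$, and put $L_k=L_{(k)}/L_{(k-1)}$. The maps $V_k^i\ra L_k^i$ have spanning images, and a 1-PS commuting with $\beta$ acts on each $V_k^i$. For such a 1-PS put
\[ f(\lambda)=\mu(p_\beta(z),\lambda)+\langle\beta,\lambda\rangle, \]
the limit being taken in $B$. Thus $z\in Y_\beta^{ss}$ if and only if $f\geq0$ and $f(\beta)=0$.

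\begin{lemma}\label{limit}
We have
\begin{equation}\label{f}
f(\lambda)=\sum_k\sum_{i\in D_k}\left(w_i\,m(L_k^i,\lambda)-\bw_k\frac{\tr(\lambda|V_k^i)}{\bP_k(n)}\right)+\nu_0(\lambda),
\end{equation}
where $\nu_0(\lambda)$ is a difference of two weights of $\lambda$, possibly equal, and $\nu_0(\beta)=\nu(L,\beta)$. If every $L_{(k)}$ is a subcomplex, then $\nu_0(\lambda)=\max_k\nu(L_k,\lambda)$.
\end{lemma}
\begin{proof}
For all large $N$ we have $\mu(z,N\beta+\lambda)=N\mu(z,\beta)+\mu(p_\beta(z),\lambda)$. Indeed, the nonzero coordinates of $z$ of least weight for $N\beta+\lambda$ are found by minimising first the weight for $\beta$ and then the weight for $\lambda$.

Choose a $\lambda$-basis for each $V_k^i\ra L_k^i$. Their union is a $\beta$-basis of $L$, and an $(N\beta+\lambda)$-basis for large $N$. Hence
\[ m(L^i,N\beta+\lambda)=N\,m(L^i,\beta)+\sum_km(L_k^i,\lambda),\qquad\nu(L,N\beta+\lambda)=N\nu(L,\beta)+\nu_0(\lambda), \]
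where $\nu_0(\lambda)$ is the maximum of $\lambda_a-\lambda_b$ over those pairs $a\ra b$ which attain $\nu(L,\beta)$. Lemma \ref{weight} and the definition of $\beta_k$ now give (\ref{f}). If the $L_{(k)}$ are subcomplexes then $\nu(L,\beta)=0$, and the pairs which attain it are those with $v_a$ and $v_b$ in the same $V_k$.
\end{proof}

When $\lambda=\beta$ and the dimensions are as expected, the $k$th sum in (\ref{f}) is $\beta_kr_k\sum_{i\in D_k}(w_i-\bw_k)=0$. That is,
\begin{equation}\label{fbeta}
f(\beta)=\nu(L,\beta)\qquad\text{if }\dim L_k^i=r_k\text{ for all }k\text{ and all }i\in D_k.
\end{equation}

\begin{prop}\label{linear}
For large $n$, a point $z\in\fT$ lies in $Y_\beta^{ss}$ if and only if $\kappa\leq1$ and, for every $k$,
\begin{enumerate}
\item[a)] $L_{(k)}$ is a subcomplex, and $\dim L_k^i=r_k$ for $i\in D_k$;
\item[b)] $d:L_k^i\ra L_k^{i+1}$ is bijective if $D_k=\{i,i+1\}$;
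\item[c)] $V_k^i\ra L_k^i$ is balanced for $i\in D_k$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that every $w_i>1+\kappa$. If $e>0$, this is because $w_i\to\infty$ with $n$. If $e=0$, then $L=V$ and $\bP_k=1$, so adding a constant to all the $w_i$ does not change (\ref{f}).

\emph{Sufficiency.} By a) and (\ref{fbeta}) we have $f(\beta)=0$. Let $\lambda$ commute with $\beta$. If $D_k=\{i,i+1\}$, write $d:L_k^i\ra L_k^{i+1}$ as a matrix in $\lambda$-bases. By b), some term of its determinant is nonzero. This term matches the two bases in $r_k$ pairs $a\ra b$, and summing over these pairs gives
\[ m(L_k^i,\lambda)-m(L_k^{i+1},\lambda)\leq r_k\,\nu(L_k,\lambda)\leq r_k\,\nu_0(\lambda). \]
By c) and (\ref{parts}) we have $\tr(\lambda|V_k^i)/\bP_k(n)\leq m(L_k^i,\lambda)$ for all $k$ and $i\in D_k$. Therefore
\[ f(\lambda)\geq\sum_k\sum_{i\in D_k}(w_i-\bw_k)\,m(L_k^i,\lambda)+\nu_0(\lambda)\geq(1-\kappa)\,\nu_0(\lambda)\geq0. \]

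\emph{Necessity.} Suppose that $f\geq0$ and $f(\beta)=0$. Take $\lambda$ to be plus or minus the projection onto the summand $V_k^i$. Then $\nu_0(\lambda)\leq1$, so (\ref{f}) gives $|w_i\dim L_k^i-\bw_kr_k|\leq1$. It follows that
\[ w_i\,|\dim L_k^i-r_k|\leq1+\kappa_kr_k<w_i, \]
so $\dim L_k^i=r_k$. Now (\ref{fbeta}) gives $\nu(L,\beta)=0$, which proves a). The projection onto the sum of the $V_k^i$ with $D_k=\{i,i+1\}$ gives $0\leq f(\lambda)\leq-\kappa+1$, so $\kappa\leq1$.

Next let $U\subset V_k$ be a graded subspace whose span in $L_k$ is a subcomplex. Let $\lambda$ be a graded projection onto $U$ which kills the other $V_l$. Then $\nu_0(\lambda)=0$, so
\begin{equation}\label{test}
\bw_k\frac{\dim U}{\bP_k(n)}\leq\sum_{i\in D_k}w_i\rk U^i.
\end{equation}
If $D_k=\{i\}$, this is c). For any $k$, taking $U=\ker(V_k\ra L_k)$ shows that $V_k\ra L_k$ is injective. As this holds for all $k$, we get $V_{(k)}=V\cap L_{(k)}$. So $d$ preserves $V_{(k)}$, and hence preserves $V_k$ regarded as a subspace of $L_k$.

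Finally let $D_k=\{i,i+1\}$, and work inside $L_k$. Let $q$ be the dimension of the kernel of $d:L_k^i\ra L_k^{i+1}$, and let $W$ be the intersection of this kernel with $V_k^i$. Add the inequalities (\ref{test}) for $U=W$ and for $U=V_k^i\oplus dV_k^i$. These two spaces have total dimension $2P_k(n)$, so
\[ 2\bw_kr_k\leq w_iq+w_ir_k+w_{i+1}(r_k-q)=2\bw_kr_k-2\kappa_kq. \]
Thus $q=0$, which proves b). It follows that $d:V_k^i\ra V_k^{i+1}$ is bijective too. Applying (\ref{test}) to $U'\oplus dU'$, for $U'\subset V_k^i$, proves c) in both degrees.
\end{proof}

\subsection{The comparison theorem}
Let $R_\tau\subset\fT$ be the locus of complexes of type $\tau$. By Lemma \ref{cohomology} it lies in $\fT^{tf}$. Following \cite{hoskins}, let $\fT_{(\tau)}\subset\fT^{tf}$ consist of the points which split, compatibly with $V=\bigoplus V_k$, as direct sums of complexes with the Hilbert polynomials listed in $\tau$. Let $\fT_{(\tau)}^{ss}$ be its semistable locus for $\Stab\beta$, with the linearisation twisted by $-\beta$. The set $p_\beta^{-1}(\fT^{ss}_{(\tau)})$ of points with limit in this locus is the same in $\fT$ as in any equivariant completion of $\fT$, because the boundary is closed and invariant.

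\begin{thm}\label{main}
Let $\cxF$ be a nonzero complex with torsion free cohomology sheaves, let $\epsilon$ be small in the sense of \textup{(\ref{small})}, and let $\tau$ be the Harder--Narasimhan type of $\cxF$. Suppose that the number \textup{(\ref{kappa})} satisfies $\kappa\leq1$. Then for all large $n$, with $\beta=\beta(\tau,n)$:
\begin{enumerate}
\item[i)] every complex of type $\tau$ is represented in $S_\beta\cap\fT^{tf}$, so $\beta$ is an index;
\item[ii)] $R_\tau=G\,p_\beta^{-1}(\fT^{ss}_{(\tau)})$;
\item[iii)] $R_\tau=S_\beta\cap\fT=S_\beta\cap\fT^{tf}$. In particular, $R_\tau$ is locally closed in $\fT$ and is a union of connected components of $S_\beta\cap\fT^{tf}$.
\end{enumerate}
If instead $\kappa>1$, then $S_\beta\cap\fT$ is empty for all large $n$.
\end{thm}
\begin{proof}
The last assertion follows at once from Proposition \ref{linear}, so let $\kappa\leq1$. Let $Y_\tau\subset R_\tau$ be the set of points whose Harder--Narasimhan filtration satisfies $H^0(\cxE_{(k)}(n))=V_{(k)}$ for all $k$, sections being taken term by term. We show that $R_\tau=GY_\tau$ and $Y_\tau=Y_\beta^{ss}\cap\fT$.

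Let $\cxE$ be any complex of type $\tau$, with factors $\cxE_k$. By Lemma \ref{cone} their nonzero terms are semistable sheaves. By Lemma \ref{bounded} i), the sheaves $\cE_k^i(n)$, and hence the $\cE^i_{(k)}(n)$, are globally generated and have no higher cohomology. So the spaces $H^0(\cxE_{(k)}(n))$ form a graded flag with the same dimensions as the $V_{(k)}$. Thus $\cxE$ is represented in $Y_\tau$, and $R_\tau=GY_\tau$. At a point of $Y_\tau$, the map $V_k\ra L_k$ is the inclusion of $H^0(\cxE_k(n))$ in the generic fibre of $\cxE_k(n)$. The same two lemmas therefore give conditions a)--c), and $Y_\tau\subset Y_\beta^{ss}$.

Conversely let $z\in Y_\beta^{ss}\cap\fT$, so that a)--c) hold. Let $\cE^i_{(k)}\subset\cE^i$ be the saturated subsheaf such that $\cE^i_{(k)}(n)$ has generic fibre $L^i_{(k)}$. By a) these form subcomplexes, and the nonzero factors $\cE_k^i$ are torsion free of rank $r_k$. By c), $V_k^i$ embeds in $H^0(\cE_k^i(n))$ as a balanced subspace. Lemma \ref{bounded} ii) shows that $\cE_k^i$ is semistable with Hilbert polynomial $P_k$ for $i\in D_k$. The differential of each two-term factor is injective by b), and so is an isomorphism. By Lemma \ref{cone} the factors are semistable, and their invariants are those of $\tau$. So this is the Harder--Narasimhan filtration, of type $\tau$. The inclusions $V_{(k)}\subset H^0(\cxE_{(k)}(n))$ are equalities by dimension, so $z\in Y_\tau$. Taking $G$-orbits proves i) and iii).

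For ii), the points of $\fT_{(\tau)}$ are fixed by $\beta$ and satisfy a), so they have $f(\beta)=0$ by (\ref{fbeta}). Hence $\fT^{ss}_{(\tau)}=\fT_{(\tau)}\cap Y_\beta^{ss}=\fT_{(\tau)}\cap Y_\tau$. Since (\ref{strata}) depends only on the limit point, $p_\beta^{-1}(\fT^{ss}_{(\tau)})\subset Y_\tau$. On the other hand, let $z\in Y_\tau$. Under $\beta$ its quotient maps converge to the direct sums of the maps $V_k^i\otimes\cO_X(-n)\ra\cE_k^i$ \cite[Lemma 4.4.3]{hl}. The differential is block triangular on $V$, and converges to its block diagonal part. So the limit of $z$ is $\bigoplus\cxE_k$, which lies in $\fT_{(\tau)}\cap Y_\tau$. Thus $p_\beta^{-1}(\fT^{ss}_{(\tau)})=Y_\tau$, and ii) follows.
\end{proof}

The bound on $n$ depends on $\tau$. The theorem does not assert that the two stratifications of a single $\fT(n)$ coincide; for the obstructions to this in the case of sheaves, see \cite{hoskinsstack}.

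\end{document}
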